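\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\addtokomafont{title}{\rmfamily\itshape}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\theoremstyle{definition}
\newtheorem{exem}[lemm]{Example}
\newtheorem{ques}[lemm]{Question}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Cob}{\mathcal{C}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Curves of Gibbs measures in Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

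\begin{document}
\maketitle

\begin{abstract}
Giulietti, Kloeckner, Lopes and Marcon proved that, for $x\mapsto dx \bmod 1$, a smooth path of H\"older potentials never yields a non-constant absolutely continuous path of Gibbs measures in the $2$-Wasserstein space.

For every expanding circle map and every finite $p$, we compute the exact H\"older exponent of the Gibbs map in the distance $W_p$. We also find where this map is differentiable, and we describe all absolutely continuous curves of invariant measures. This answers the two questions left by these authors on the circle. In higher dimension, we show that totally ergodic measures of hyperbolic toral endomorphisms carry no non-constant absolutely continuous curve. The extension to all expanding maps is however false: we construct a smooth expanding map of the $2$-torus with an infinite-dimensional family of Gibbs measures that is Lipschitz even for $W_\infty$.
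\end{abstract}

\section{Introduction}

This article studies how the mass of a Gibbs measure $\mu_A$ has to be moved when the potential $A$ varies. Our starting point is the roughness theorem of Giulietti, Kloeckner, Lopes and Marcon \cite[Theorem 6.2]{GKLM}.\footnote{We use the numbering of the 2015 arXiv version.} It states that if $T$ is $x\mapsto dx\bmod 1$ and $(A_t)$ is a smooth path of H\"older potentials, then $(\mu_{A_t})$ is absolutely continuous for $W_2$ only when it is constant. Two questions follow it there. Is the Gibbs map $A\mapsto\mu_A$ Wasserstein-differentiable at the Lebesgue measure (Question 6.5)? For a smooth map of a manifold, are there non-constant absolutely continuous curves of invariant measures, or of Gibbs measures (Question 6.6)?

Our contributions are the following:
\begin{itemize}
\item we replace the qualitative roughness by a two-sided estimate with an explicit exponent, for all expanding circle maps (Theorem \ref{A}), and we answer the first question positively (Theorem \ref{B});
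\item we characterize the absolutely continuous curves of invariant measures on the circle, with no reference to potentials (Theorem \ref{C});
\item we extend the roughness theorem to hyperbolic linear maps of tori of any dimension (Theorem \ref{D});
\item we disprove it for nonlinear expanding maps in every dimension at least $2$ (Theorem \ref{E}).
\end{itemize}

\subsection{The exact regularity of the Gibbs map on the circle}

Let $T$ be a $C^{1+\alpha}$ map of $\Sone=\R/\Z$ with $|T'|>1$, and let $m=\rho\,\dd x$ be its absolutely continuous invariant probability. Potentials are taken in the space $\Hol_\alpha$ of $\alpha$-H\"older functions. We write $\Cob$ for the subspace spanned by constants and coboundaries, $N(A)$ for the normalization of $A$, and $\Pr$ for the pressure. Given $p\in[1,\infty)$, define $\beta$ and $\theta=\theta_p(A)$ by
\begin{equation}\label{eq:theta}
\Pr\big(\beta N(A)-p\log|T'|\big)=0,\qquad \theta=\frac{1-\beta}{p}.
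\end{equation}

\begin{theomain}\label{A}
For all $A\in\Hol_\alpha$ and $p\in[1,\infty)$:
\begin{enumerate}
\item there is $C$ such that $W_p(\mu_A,\mu_B)\le C\norm{B-A}^\theta$ for all $B\in\Hol_\alpha$;
\item if $A_t=A+t\zeta+o(t)$ with $\zeta\notin\Cob$, there is $c>0$ such that, for small $t$,
\[c\,|t|^\theta\le W_p(\mu_A,\mu_{A_t})\le c^{-1}|t|^\theta;\]
\item $1/p\le\theta\le1$, and $\theta=1$ if and only if $p=1$ or $\mu_A=m$.
\end{enumerate}
\end{theomain}

Thus the exponent is the same in all non-trivial directions, and there is no logarithmic correction. The pressure equation in \eqref{eq:theta} is the one that governs the multifractal spectrum of $\mu_A$ \cite{PW}.

The Lipschitz upper bound for $p=1$ is due to Kloeckner, Lopes and Stadlbauer \cite{KLS}. O'Hare \cite{OH} recently proved H\"older estimates for the inverse of the Gibbs map in $W_1$, for subshifts and Anosov maps. Formulas and bounds for distances between self-similar measures appear in \cite{Fr,CP}, and the effect of small shifts on a singular measure is studied in \cite{Au}.

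As in \cite{GKLM}, the Gibbs map is called \emph{Wasserstein-differentiable} at $A$ in the direction $\zeta$ if $W_2(\mu_{A+t\zeta},(\Id+tv)_\#\mu_A)=o(t)$ for some $v$ in the $L^2(\mu_A)$-closure of gradients.

\begin{theomain}\label{B}
If $\mu_A=m$, there is a continuous linear map $\zeta\mapsto v_\zeta$ from $\Hol_\alpha$ to the continuous functions of zero Lebesgue mean such that
\[W_\infty\big(\mu_{A+\zeta},(\Id+v_\zeta)_\#m\big)=o(\norm\zeta).\]
In particular the Gibbs map is Wasserstein-differentiable at $A$ in every direction. If $\mu_A\ne m$, it is Wasserstein-differentiable at $A$ in no direction outside $\Cob$.
\end{theomain}

\subsection{From paths of potentials to arbitrary curves}

We next consider a weakly continuous curve $(\mu_t)_{t\in[0,1]}$ of invariant probabilities of the same circle map. The absolutely continuous part of $\mu_t$ has the form $a(t)m$. We call \emph{flux} any $j\in L^1([0,1]\times\Sone)$ such that $\partial_t\mu_t+\partial_xj_t=0$ in the sense of distributions.

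\begin{theomain}\label{C}
Let $1<p<\infty$. The curve $(\mu_t)$ is absolutely continuous for $W_p$ if and only if it has a flux $j$ for which the function
\[t\mapsto a(t)^{\frac1p-1}\min_{c\in\R}\Big\lVert\frac{j_t+c}{\rho}\Big\rVert_{L^p(m)}\]
is integrable (with $\infty\cdot0=0$). This function is then its metric speed. In particular:
\begin{enumerate}
\item an absolutely continuous curve is constant as soon as almost every $\mu_t$ is ergodic or singular, for instance a Gibbs measure;
\item any two invariant probabilities are joined by an absolutely continuous curve of invariant probabilities.
\end{enumerate}
\end{theomain}

The second item uses straight segments issued from $m$. These are always rectifiable on the circle, contrary to a passing remark in the introduction of the arXiv version of \cite{Kl}. That paper and its recent extension to manifolds \cite{FGR} produce curves through $m$ that are invariant to first order, whereas ours are exactly invariant.

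\subsection{Rigidity and flexibility in higher dimension}

A measure is \emph{totally ergodic} if it is ergodic for every positive power of $T$. Gibbs measures of expanding and Anosov maps of tori are mixing, so they have this property.

\begin{theomain}\label{D}
Let $T$ be the endomorphism of $\Tor^n$ given by an integer matrix with no eigenvalue of modulus $1$, and let $p>1$. Every $W_p$-absolutely continuous curve of totally ergodic invariant probabilities is constant.
\end{theomain}

Ergodicity would not be enough, even for expanding maps (Example \ref{swap}). In view of Theorems \ref{C} and \ref{D}, one expects Gibbs measures to be rigid for every expanding map of a closed manifold. Our last result shows that they are not.

\begin{theomain}\label{E}
There exist a $C^\infty$ expanding map $T$ of $\Tor^2$, a H\"older map $\pi:\Tor^2\to\Sone$ with $\pi\circ T=6\pi$, a ball $U$ centered at $0$ in $\mathrm{Lip}(\Sone)$ and a constant $C$ such that
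\[W_\infty(\mu_{B\circ\pi},\mu_{B'\circ\pi})\le C\norm{B-B'}\qquad\forall B,B'\in U.\]
These two Gibbs measures are distinct unless $B-B'$ is cohomologous to a constant for $\tau\mapsto6\tau$.
\end{theomain}

Hence an affine path of H\"older potentials can give an injective curve of Gibbs measures which is Lipschitz for every $W_p$. Taking the product with a linear expanding map and its Lebesgue measure gives examples on all $\Tor^n$, $n\geq 2$. The map $T$ is topologically conjugate to a linear map, to which Theorem \ref{D} applies, so the answer to Question 6.6 depends on the smooth structure.

The proof rests on a Poincar\'e inequality shared by a continuum of mutually singular measures. This phenomenon was exhibited by Schioppa \cite{Sc} on an inverse limit of graphs, akin to the spaces of Laakso \cite{La}. We borrow from those spaces the idea of passing between parallel lines through shortcuts present at all scales. There the shortcuts are identifications of points; here they have to be created by a smooth map of a surface.

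\section{Notation and preliminaries}

The letter $C$ denotes constants that may change from line to line, and $\asymp$ means that a ratio is bounded above and below by positive constants.

\subsection{Gibbs measures and cylinders}

We use the classical theory \cite{PP} in the form given in \cite{GKLM}. The potential $N(A)\in A+\Cob$ is determined by $\sum_{Ty=x}e^{N(A)(y)}=1$. The measure $\mu_A$ is the unique maximizer of $h(\nu)+\int A\,\dd\nu$ over invariant probabilities, the maximum is $\Pr(A)$, and $\mu_A=\mu_B$ if and only if $A-B\in\Cob$. For expanding circle maps and for full shifts, the maps $A\mapsto N(A)$ and $A\mapsto\mu_A\in\Hol_\alpha^*$ are analytic. Moreover
\[\langle\varphi,\zeta\rangle_A:=\frac{\dd}{\dd t}\Big|_{t=0}\int\varphi\,\dd\mu_{A+t\zeta}\]
is a continuous, symmetric, positive semi-definite form with kernel $\Cob$.

In this subsection and in Section \ref{sec:exact} we assume that the circle map $T$ preserves orientation and fixes $0$. One reduces to this case by a rotation and by replacing $(T,A)$ with $(T^2,A+A\circ T)$, which changes neither $\mu_A$ nor $\theta$. Let $d$ be the degree. The \emph{cylinders} of depth $n$ are the $d^n$ images $I$ of the inverse branches $\psi_I:[0,1]\to I$ of $T^n$. Writing $S_n$ for Birkhoff sums, we have
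\begin{equation}\label{eq:gibbs}
\mu_A|_I=(\psi_I)_\#\big(e^{S_nN(A)\circ\psi_I}\mu_A\big).
\end{equation}
The H\"older seminorm of $S_nA\circ\psi_I$ is at most $C\norm A$. Thus $\mu_A(I)\asymp e^{S_nN(A)}$ and $|I|\asymp 1/(T^n)'$ on $I$. The measure $\mu_A$ has full support and no atom, and $\max N(A)<0$.

\begin{lemm}\label{cyl}
Every potential is the center of a ball $U$ for which there are $C$ and $r<1$ such that, for all $B\in U$ and all cylinders $I$ of depth $n$,
\[\mu_B(I)\le r^n,\qquad \norm{D_B^k\,\mu_B(I)}\le Cn^k\mu_B(I)\quad(k=1,2).\]
\end{lemm}

\begin{proof}
By \eqref{eq:gibbs}, $\mu_B(I)=\int e^{f_B}\dd\mu_B$ with $f_B=S_nN(B)\circ\psi_I$. This gives the first bound. Lifting to the full shift shows that $B\mapsto\mu_B$ is analytic with values in the dual of $\Hol_\alpha([0,1])$. On a small ball, the first two derivatives of this map and of $N$ are bounded. In the Banach algebra $\Hol_\alpha([0,1])$ we then have $\norm{e^{f_B}}\le C\mu_B(I)$ and $\norm{D^kf_B}\le Cn$. The Leibniz rule concludes.
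\end{proof}

For a probability $\mu$, put $\Osc_\mu(f)=\iint|f(z)-f(z')|\,\dd\mu(z)\,\dd\mu(z')$. We write $\Osc_I$ when $\mu$ is the normalized restriction to $I$ of the Gibbs measure at hand.

\begin{lemm}\label{mart}
For $B\in U$ and $f,\zeta\in\Hol_\alpha$,
\[|\langle f,\zeta\rangle_B|\le C\norm\zeta\sum_{n\ge0}(n+1)\sum_{I\text{ of depth }n}\mu_B(I)\Osc_I(f).\]
\end{lemm}

\begin{proof}
Let $Z_n$ be equal to $D_B\log\mu_B(I)(\zeta)$ on each $I$ of depth $n$. Then $Z_0=0$, $|Z_n|\le Cn\norm\zeta$, and $Z_{n+1}-Z_n$ has zero $\mu_B$-mean on each such $I$. Let $f_n$ take on each $I$ the value of $f$ at its left endpoint. Since $\norm{f-f_n}_\infty$ decays exponentially, Lemma \ref{cyl} allows us to differentiate $\lim_n\int f_n\,\dd\mu_B$ under the limit. We get
\[\langle f,\zeta\rangle_B=\lim_n\int f_nZ_n\,\dd\mu_B=\sum_{n\ge0}\int f\,(Z_{n+1}-Z_n)\,\dd\mu_B.\]
In the $n$-th term, subtract from $f$ its mean on each cylinder of depth $n$.
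\end{proof}

\subsection{Elements of optimal transportation}

The distance $W_p(\mu,\nu)$ is the least $L^p$ norm of $d(z,z')$ over couplings of $\mu$ and $\nu$. On a compact space it increases to $W_\infty$ as $p\to\infty$. A curve is \emph{absolutely continuous} if $W_p(\mu_s,\mu_t)\le\int_s^tg$ for some $g\in L^1$. Its metric speed $\lim_{s\to t}W_p(\mu_s,\mu_t)/|s-t|$ then exists almost everywhere and is the least such $g$.

We use the following two facts, for $1<p<\infty$ and a weakly continuous curve $(\mu_t)$ on a flat torus.\footnote{They are Theorems 8.3.1 and 8.2.1 of \cite{AGS}. One embeds the torus isometrically in a Euclidean space, and changes time so that $\norm{v_t}_{L^p(\mu_t)}$ is bounded.}
\begin{description}
\item[(OT1)] The curve is absolutely continuous for $W_p$ if and only if $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$ for a Borel field $v$ with $\int\norm{v_t}_{L^p(\mu_t)}\dd t<\infty$. The metric speed is at most $\norm{v_t}_{L^p(\mu_t)}$, with equality for a suitable $v$.
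\item[(OT2)] For any such $v$ there is a random absolutely continuous path $\gamma$ such that $\gamma(t)$ has law $\mu_t$ for all $t$, and $\gamma'(t)=v_t(\gamma(t))$ almost everywhere.
\end{description}

\begin{lemm}\label{crit}
Let $(\mu_t)$ be a curve of probabilities on a flat torus, of class $C^1$ in the dual of a H\"older space. If $\big|\frac{\dd}{\dd t}\int\varphi\,\dd\mu_t\big|\le C\int|\nabla\varphi|\,\dd\mu_t$ for all $t$ and all smooth $\varphi$, then $W_\infty(\mu_s,\mu_t)\le C|s-t|$.
\end{lemm}

\begin{proof}
For a smooth $\xi(t,z)$ compactly supported in time, the hypothesis gives $|\iint\partial_t\xi\,\dd\mu_t\dd t|\le C\iint|\nabla\xi|\,\dd\mu_t\dd t$. The Hahn--Banach theorem in $L^1(\dd\mu_t\dd t)$ provides a solution $v$ of the continuity equation with $|v|\le C$. Apply (OT1) and let $p\to\infty$.
\end{proof}

\section{Computing the H\"older exponent}\label{sec:exact}

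We fix $A$, which we may assume normalized. Extend $F_B(x)=\mu_B([0,x])$ to a homeomorphism of $\R$ commuting with integer translations, and set $Q_B=F_B^{-1}$. By \cite{DSS} (the case $p=1$ following by continuity),
\begin{equation}\label{eq:DSS}
W_p(\mu_A,\mu_B)^p=\inf_{c\in\R}\int_0^1|Q_A(y)-Q_B(y+c)|^p\,\dd y.
\end{equation}
We shall see that $F_B$ depends smoothly on $B$, so that all the roughness comes from $Q_A$.

\subsection{Distribution functions and their inverses}

\begin{lemm}\label{cdf}
We have $F_{A+\zeta}=F_A+u_\zeta+O(\norm\zeta^2)$ uniformly on $\R$, where $u_\zeta$ is periodic and linear in $\zeta$. The family $(u_\zeta)_{\norm\zeta\le1}$ is bounded and equicontinuous, and $u_\zeta$ is non-constant when $\zeta\notin\Cob$.
\end{lemm}

\begin{proof}
Up to a countable set, $[0,x]$ is a disjoint union of cylinders, with fewer than $d$ of each depth. Summing Lemma \ref{cyl} over them gives the expansion and the boundedness. The functions $F_B$, $B\in U$, are equicontinuous because $\mu_B(I)\le r^n$. Since $u_\zeta=(F_{A+s\zeta}-F_A)/s+O(s)$, so are the $u_\zeta$.

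For smooth $\varphi$, integration by parts gives $\langle\varphi,\zeta\rangle_A=-\int\varphi'u_\zeta\,\dd x$. If $u_\zeta$ is constant, this vanishes. Letting $\varphi\to\zeta$ in $\Hol_{\alpha/2}$, where the form is also continuous, we get $\langle\zeta,\zeta\rangle_A=0$, that is, $\zeta\in\Cob$.
\end{proof}

\begin{lemm}\label{quant}
Fix $\ell\in(0,1]$. Uniformly over intervals $J$ of length $\ell$ and small $\delta>0$,
\[\int_J\big(Q_A(y+\delta)-Q_A(y)\big)^p\dd y\asymp\delta^{1-\beta}.\]
\end{lemm}

\begin{proof}
Let $\mathcal P_\delta$ be the partition into maximal cylinders of $\mu_A$-mass at most $\delta$, extended periodically to $\R$. By \eqref{eq:gibbs} there is $\kappa>0$ such that, for $I\in\mathcal P_\delta$, the interval $F_A(I)$ has length between $\kappa\delta$ and $\delta$. Let $\omega$ be the Gibbs measure of $\beta A-p\log T'$. This potential has zero pressure, so $\omega(I)\asymp\mu_A(I)^\beta|I|^p$. Hence
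\[|I|^p\asymp\delta^{-\beta}\omega(I)\qquad\forall I\in\mathcal P_\delta.\]

The interval $[y,y+\delta]$ meets a bounded number of the $F_A(I)$, and it meets a given one only for $y$ in a set of measure at most $2\delta$. The integral is therefore at most $C\delta\sum_{I\subset[0,1]}|I|^p\le C\delta^{1-\beta}$.

For the lower bound, use $\mathcal P_{\delta/2}$. The integrand is at least the sum of the $|I|^p$ such that $F_A(I)\subset[y,y+\delta]$. Let $J'$ be the middle third of $J$. If $F_A(I)$ meets $J'$, this inclusion holds for a set of $y\in J$ of measure at least $\delta/2$. The integral is thus at least $C^{-1}\delta^{1-\beta}\omega(Q_A(J'))$. The last factor is bounded below in terms of $\ell$, as $\omega$ has full support and $Q_A$ is a homeomorphism.
\end{proof}

\subsection{End of proofs}

\begin{proof}[Proof of Theorem \ref{A}]
We begin with the third item. Since $\max A<0$, the function $P(b)=\Pr(bA-p\log T')$ decreases strictly from $+\infty$ to $-\infty$, so $\beta$ is well defined. Recall that $\Pr(-\log T')=0$ and $h(m)=\int\log T'\,\dd m$. Thus $P(0)\le0$, with equality when $p=1$, and
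\[P(1-p)\ge h(m)+\int\big((1-p)A-p\log T'\big)\dd m=(p-1)\Big(-\int A\,\dd m-h(m)\Big)\ge0.\]
The last inequality is strict if $p>1$ and $\mu_A\neq m$. So $1-p\le\beta\le0$, and $\beta>1-p$ in that case. If $\mu_A=m$, then $A+\log T'$ is a coboundary and $\beta=1-p$.

For the first item we may assume that $B$ is close to $A$. Then $\norm{F_B-F_A}_\infty\le\delta:=C\norm{B-A}$, so that $Q_A(y-\delta)\le Q_B(y)\le Q_A(y+\delta)$. Taking $c=0$ in \eqref{eq:DSS} and applying Lemma \ref{quant} gives $W_p^p\le C\delta^{1-\beta}=C\delta^{p\theta}$.

It remains to prove the lower bound in the second item. Put $D_t=F_{A_t}-F_A=tu_\zeta+o(t)$. By Lemma \ref{cdf} there are two intervals $J_1,J_2$ and $\varepsilon>0$ with $\inf_{J_1}u_\zeta\ge\sup_{J_2}u_\zeta+3\varepsilon$. Let $t$ be small, $\delta=\varepsilon|t|$ and $c\in\R$. On one of the two intervals, say $J$, the function $D_t-c$ has constant sign and modulus at least $\delta$.

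Consider $y$ in the interval $F_{A_t}(J)-c$, whose length is at least $\mu_A(J)/2$. The point $x=Q_{A_t}(y+c)$ lies in $J$ and $F_A(x)=y-(D_t(x)-c)$. So either $x\ge Q_A(y+\delta)$ for all these $y$, or $x\le Q_A(y-\delta)$ for all of them. By Lemma \ref{quant}, the integral in \eqref{eq:DSS} is at least $C^{-1}\delta^{1-\beta}$, with $C$ independent of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume $\mu_A=m$, so that $F_A'=\rho$ is continuous and positive. Set $v_\zeta=(c_\zeta-u_\zeta)/\rho$, where the constant $c_\zeta$ is chosen so that $\int v_\zeta\,\dd x=0$. Then $v_\zeta$ is the derivative of a $C^1$ function on the circle, hence a uniform limit of smooth gradients.

The map $S=Q_{A+\zeta}\circ(F_A+c_\zeta)$ sends $m$ to $\mu_{A+\zeta}$, and by Lemma \ref{cdf}
\[F_A(Sx)-F_A(x)=c_\zeta-u_\zeta(Sx)+O(\norm\zeta^2).\]
This first gives $Sx-x=O(\norm\zeta)$. The continuity of $\rho$ and the equicontinuity in Lemma \ref{cdf} then give $\rho(x)(Sx-x)=c_\zeta-u_\zeta(x)+o(\norm\zeta)$ uniformly. Thus $\norm{S-\Id-v_\zeta}_\infty=o(\norm\zeta)$, as required.

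If $\mu_A\ne m$ and $\zeta\notin\Cob$, Theorem \ref{A} gives $W_2(\mu_A,\mu_{A+t\zeta})/|t|\to\infty$, whereas differentiability would make this ratio bounded.
\end{proof}

\section{Describing curves of invariant measures on the circle}

The point of this section is that only the absolutely continuous part of an invariant measure can carry a flux.

\begin{proof}[Proof of Theorem \ref{C}]
Let $E$ be the Borel set of points whose empirical measures converge to $m$. It is invariant and has full Lebesgue measure. For any invariant $\mu$, the measure $\mu|_E$ is invariant, and dominated convergence of Birkhoff averages shows that it equals $\mu(E)m$. Hence $a(t)=\mu_t(E)$, and the singular part of $\mu_t$ is its restriction to $E^c$.

Assume that the curve is absolutely continuous. Take an optimal $v$ in (OT1), and $\gamma$ as in (OT2). The derivative of an absolutely continuous real function vanishes almost everywhere on the preimage of a null set. Therefore
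\[\int_0^1\!\!\int_{E^c}|v_t|\,\dd\mu_t\,\dd t=\mathbb E\int_0^1|\gamma'(t)|\,\mathbf 1_{E^c}(\gamma(t))\,\dd t=0.\]
So $j_t=a(t)\rho v_t$ is a flux, and the metric speed is
\begin{equation}\label{eq:speed}
\norm{v_t}_{L^p(\mu_t)}=a(t)^{\frac1p-1}\norm{j_t/\rho}_{L^p(m)}.
\end{equation}
Two fluxes differ by a function of $t$ alone. Hence the function in the statement does not depend on the flux, and it is at most the metric speed.

Conversely, assume that this function is integrable for some flux $j$. Add to $j_t$ the minimizing constant, which is unique and measurable in $t$; the result is again a flux. Put $v_t=j_t/(a(t)\rho)$ on $E$ when $a(t)>0$, and $v_t=0$ otherwise. Then $v_t\mu_t=j_t\,\dd x$ and \eqref{eq:speed} holds. By (OT1) the curve is absolutely continuous, with speed at most the given function.

In the first item, $a(t)\in\{0,1\}$ almost everywhere. The speed vanishes almost everywhere on $\{a=0\}$, by the formula. On $\{a=1\}$ we have $\mu_t=m$, so the speed vanishes at every non-isolated point of this set where it exists. The curve is thus constant.

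For the second item it suffices to join $m$ to an invariant $\nu$. The curve $(1-t)m+t\nu$ has the bounded flux $j(x)=(m-\nu)([0,x])$. It satisfies $a(t)\ge1-t$, and $(1-t)^{1/p-1}$ is integrable.
\end{proof}

\section{Rigidity for linear maps of tori}

We write $e(s)=\exp(2\pi is)$, and denote by $M$ the matrix of $T$. The proof of Theorem \ref{D} uses a single path given by (OT2), along which we run an oscillatory integral argument of Riemann--Lebesgue type.

\begin{proof}[Proof of Theorem \ref{D}]
We may assume $p<\infty$. Fix $k\in\Z^n$. We show that the continuous function $f(t)=\int e(k\cdot x)\,\dd\mu_t(x)$ is constant. By (OT2), total ergodicity and Fubini's theorem, there is an absolutely continuous path $\gamma:[0,1]\to\R^n$ such that, for almost every $t$ and all $q\ge1$, $l\ge0$,
\begin{equation}\label{eq:birk}
\frac1K\sum_{j<K}e\big(k\cdot M^{qj+l}\gamma(t)\big)\xrightarrow[K\to\infty]{}f(t).
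\end{equation}
It is enough to prove that $f$ is constant on any interval $J$ where it does not vanish. Let $V$ be the span of the vectors $\gamma(t)-\gamma(s)$, $s,t\in J$. If $k\cdot M^jw\to0$ for all $w\in V$, then \eqref{eq:birk} shows that $f$ is constant on $J$. We assume the contrary and derive a contradiction.

Since $M$ is hyperbolic, its Jordan form gives an expansion
\[k\cdot M^jw=R_j\big(P_j(w)+o(1)|w|\big),\qquad P_j(w)=\sum_{i=1}^hc_i(w)z_i^j\qquad(w\in V).\]
Here $R_j\to\infty$, the $z_i$ are distinct complex numbers of modulus $1$, and the $c_i:V\to\mathbb C$ are linear and not all zero. We claim that
\begin{equation}\label{eq:RL}
\int_Jg\,P_j(\gamma')\,e(k\cdot M^j\gamma)\,\dd t\xrightarrow[j\to\infty]{}0
\end{equation}
uniformly for $g$ in any compact subset of $L^1(J,|\gamma'|\dd t)$. Indeed, for $g\in C_c^1(J)$, an integration by parts shows that the integral is $O(1/R_j)+o(1)$. Such $g$ are dense, and these linear forms in $g$ are uniformly bounded.

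Put $z=(z_1,\dots,z_h)$. Choose $q$ such that the closed group $Z$ generated by $z^q$ is connected. Then $Z$ is a torus, possibly trivial, in which $(z^{qj})_j$ is equidistributed. Some $c_i(\gamma')$ is nonzero on a subset of $J$ of positive measure, since otherwise all $c_i$ would vanish on $V$. For $t$ in that subset, $P_j(\gamma'(t))$ is not zero for all $j$, because the $z_i$ are distinct. Hence there are $l<q$ and $S\subset J$ of positive measure such that, for $t\in S$, the function
\[P(t,\xi)=\sum_ic_i(\gamma'(t))z_i^l\xi_i\qquad(\xi\in Z)\]
is not identically zero. Being real-analytic in $\xi$, it is nonzero Haar-almost everywhere.

Given $\varepsilon>0$, the functions $g_\xi=\mathbf 1_S\,\overline{f}\;\overline{P(\cdot,\xi)}/(|P(\cdot,\xi)|^2+\varepsilon)$ are uniformly bounded and pointwise continuous in $\xi$. They therefore form a compact subset of $L^1(J,|\gamma'|\dd t)$. Applying \eqref{eq:RL} at time $qj+l$ with $\xi=z^{qj}$, we obtain
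\[\int_S\overline{f}\,\Big(1-\frac{\varepsilon}{|P(t,z^{qj})|^2+\varepsilon}\Big)\,e(k\cdot M^{qj+l}\gamma)\,\dd t\xrightarrow[j\to\infty]{}0.\]
We average over $j$, using \eqref{eq:birk} and equidistribution:
\[\int_S|f|^2\,\dd t\le\int_S\int_Z\frac{\varepsilon}{|P(t,\xi)|^2+\varepsilon}\,\dd\xi\,\dd t.\]
The right-hand side tends to $0$ with $\varepsilon$, which is absurd since $f$ does not vanish on $S$.
\end{proof}

The next example shows that ergodicity does not suffice. It also displays, in a simple form, the mechanism used in the last section.

\begin{exem}\label{swap}
Let $T(x,y)=(2y,2x)$. Let $\nu_t$ be the Gibbs measure of $t\zeta$ for the doubling map, with $\zeta\notin\Cob$ and $t$ small, and set
\[\mu_t=\tfrac12(\nu_t\otimes\Leb+\Leb\otimes\nu_t).\]
The two products are mixing for $T^2$ and exchanged by $T$, so $\mu_t$ is ergodic. We check that this non-constant curve is $W_\infty$-Lipschitz.

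Given a smooth $\varphi$, put $f(x)=\int\varphi(x,y)\,\dd y$. Let $I,J$ be dyadic intervals of depths $n$ and $k$. For $x,x'\in I$ and $y,y'\in J$,
\[|\varphi(x,y)-\varphi(x',y)|\le\int_J|\partial_y\varphi(x,\cdot)|+\int_J|\partial_y\varphi(x',\cdot)|+\int_I|\partial_x\varphi(\cdot,y')|.\]
Average $y'$ over $J$ with respect to $\nu_t$, integrate in $y$, and sum over $J$. Since $\nu_t(I)\le r^n$ and $\nu_t(J)\ge\kappa^k$ for some $\kappa>0$, we get
\[\sum_I\nu_t(I)\Osc_I(f)\le4\big(2^{-k}+r^n\kappa^{-k}\big)\int|\nabla\varphi|\,\dd\mu_t.\]
With $k=\lfloor\varepsilon n\rfloor$ and $\varepsilon$ small, the factor decays exponentially in $n$. The product $\Leb\otimes\nu_t$ is symmetric, and Lemmas \ref{mart} and \ref{crit} conclude.
\end{exem}

\section{A Lipschitz family of Gibbs measures}

We now prove Theorem \ref{E}. Each of our Gibbs measures will be a superposition of Lipschitz graphs, the \emph{leaves}, and changing the potential will change the weights of the leaves. Mass must therefore pass from leaf to leaf. The leaves are disjoint, but every band of leaves is extremely thin somewhere and can be crossed there.

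\subsection{The map and its leaves}

Set $L=256$ and $\delta=2^{-64}$. Choose a smooth $\chi:\Sone\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\frac34]$, with $|\chi'|\le5$. Choose a smooth $b:\R\to[0,\frac23]$, supported in $[1,3]$, with integral $1$. For $u\in[0,6]$ put
\[w_x(u)=\delta+(1-6\delta)\big(\chi(x)b(u)+(1-\chi(x))b(u-3)\big).\]
Extend $w_x$ with period $6$, and let $G_x(u)=\int_0^uw_x$. Then $G_x(u+6)=G_x(u)+1$, $\delta\le w_x\le0.7$ and $|\partial_xG_x|\le5$. Our map is
\[T(x,y)=\big(Lx,\;G_x^{-1}(y)\big)\bmod\Z^2.\]
Its inverse branches on the square $Q=[0,1]^2$ are
\[\psi_{ij}(x,y)=\Big(\frac{x+i}L,\;G_{(x+i)/L}(y+j)\Big),\qquad 0\le i<L,\quad0\le j<6.\]
They satisfy $\norm{D\psi_{ij}}\le\sqrt{26}/L+0.7<\frac34$, so $T$ is a smooth expanding map.

Let $X_1=\{0,\dots,63\}$ and $X_0=\{128,\dots,191\}$, so that $\chi=1$ on the columns $i\in X_1$ and $\chi=0$ on the columns $i\in X_0$. Consider the set of $512$ pairs $(i,j)$
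\[\mathcal S=\big((X_0\cup X_1)\times\{0,3\}\big)\cup\big(X_0\times\{1,2\}\big)\cup\big(X_1\times\{4,5\}\big).\]
On the corresponding cells we have $w=\delta$. Hence
\begin{equation}\label{eq:thin}
\norm{D\psi_{ij}}\le6/L\quad\text{and}\quad\partial_y\psi_{ij}=(0,\delta)\qquad\forall(i,j)\in\mathcal S.
\end{equation}

The functions $h_0(x,\tau)=\tau$ and $h_{n+1}(x,\tau)=G_x(h_n(Lx,6\tau))$ converge uniformly to a continuous function $h$, with $h(x,0)=0$ and $h(x,\tau+1)=h(x,\tau)+1$. The map $h(x,\cdot)$ is non-decreasing and sends a $6$-adic interval of depth $n$ to an interval of length at least $\delta^n$. Thus $H(x,\tau)=(x,h(x,\tau))$ is a homeomorphism of $\Tor^2$. It conjugates $(x,\tau)\mapsto(Lx,6\tau)$ to $T$, and on $Q$
\begin{equation}\label{eq:conj}
\psi_{ij}\circ H(x,\tau)=H\Big(\frac{x+i}L,\frac{\tau+j}6\Big).
\end{equation}
As any conjugacy between smooth expanding maps, $H$ is bi-H\"older. Let $\pi$ be the second coordinate of $H^{-1}$.

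Let $\nu_B$ be the Gibbs measure of $B\in\mathrm{Lip}(\Sone)$ for $\tau\mapsto6\tau$. For the linear map, the potential $(x,\tau)\mapsto B(\tau)$ has Gibbs measure $\Leb\otimes\nu_B$. Therefore
\[\mu_{B\circ\pi}=H_\#(\Leb\otimes\nu_B),\]
which proves the last assertion of Theorem \ref{E}. Since $N(0)=-\log6$, we can choose a ball $U$ centered at $0$ on which Lemma \ref{cyl} holds and $e^{N(B)}\ge\frac17$. From now on $B\in U$, $\nu=\nu_B$ and $\mu=\mu_{B\circ\pi}$. \emph{All constants are independent of $B$.}

The \emph{leaf} $\tau$ is the graph of $h(\cdot,\tau)$ over $[0,1]$. Let $\tau_1,\tau_2,\dots$ be the digits of $\tau$ in base $6$. Put $a(0)=a(3)=\delta$ and $a(j)=1$ for the other digits, and define
\[\Lambda(\tau)=5\sum_{n\ge0}\prod_{k=1}^nLa(\tau_k),\qquad\text{so that}\qquad\Lambda(\tau)=5+La(\tau_1)\Lambda(6\tau).\]
We have $h_n(Lx,6\tau)\in[\tau_1,\tau_1+1]$, and $w_x\le a(\tau_1)$ on this interval. By induction, $\Lambda(\tau)$ is a Lipschitz constant for every $h_n(\cdot,\tau)$, hence for $h(\cdot,\tau)$.

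\begin{lemm}\label{good}
There is $\Lambda_0$ such that $\Gamma=\{\Lambda\le\Lambda_0\}$ satisfies $\nu(\Gamma)\ge\frac12$.
\end{lemm}

\begin{proof}
Conditionally on the later digits, each digit belongs to $\{0,3\}$ with probability at least $\frac27$. With $\sigma=\frac1{32}$ we have $L^\sigma=2^{1/4}$ and $\delta^\sigma=\frac14$, so
\[\int\prod_{k=1}^n\big(La(\tau_k)\big)^\sigma\dd\nu\le\Big(2^{1/4}\Big(\frac57+\frac27\cdot\frac14\Big)\Big)^n\le0.95^n.\]
By subadditivity of $x\mapsto x^\sigma$, the integral of $\Lambda^\sigma$ is uniformly bounded. Markov's inequality concludes.
\end{proof}

For $\varphi\in C^1(Q)$, set $\mathcal E(\varphi)=\int|\nabla\varphi|\,\dd\mu$, and let $O_\varphi(\tau)$ be the difference between the maximum and the minimum of $\varphi$ on the leaf $\tau$. Integrating the derivative of $\varphi$ along leaves gives, for every $R$,
\begin{equation}\label{eq:leaf}
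\int_{\{\Lambda\le R\}}O_\varphi\,\dd\nu\le(1+R)\,\mathcal E(\varphi).
\end{equation}

\subsection{Crossing the leaves}

The next lemma is the heart of the construction.

\begin{lemm}\label{cross}
For all $\varphi\in C^1(Q)$, all $z$ on a leaf $\tau$ and all $z'$ on a leaf $\tau'$,
\[|\varphi(z)-\varphi(z')|\le O_\varphi(\tau)+O_\varphi(\tau')+C\,\mathcal E(\varphi).\]
\end{lemm}

\begin{proof}
We construct averages of $\varphi$ on the leaves that only visit cells of $\mathcal S$, at every scale, and we bound their variation in $\tau$.

Let $F(\tau)=\nu(\Gamma\cap[0,\tau])/\nu(\Gamma)$. Define a continuous $1$-periodic function $s$ by
\[s(\tau)=\begin{cases}F(6\tau)&\text{on }[0,\frac16],\\ 1&\text{on }[\frac16,\frac12],\\ 1-F(6\tau-3)&\text{on }[\frac12,\frac23],\\ 0&\text{on }[\frac23,1].\end{cases}\]
By \eqref{eq:gibbs} and Lemma \ref{good}, the measure $|\dd s|$ is at most $14\nu$. It is concentrated on $\{\Lambda\le5+\Lambda_0\}$, because $La(0)=La(3)\le1$. So \eqref{eq:leaf} gives
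\begin{equation}\label{eq:switch}
\int O_\varphi\,|\dd s|\le C_0\,\mathcal E(\varphi).
\end{equation}

Let $p(\tau)$ be the probability vector with $p_i=s/64$ for $i\in X_0$, $p_i=(1-s)/64$ for $i\in X_1$, and $p_i=0$ otherwise. If $(i,j)\notin\mathcal S$, then $p_i$ vanishes on $[\frac j6,\frac{j+1}6]$. For $\tau\in[0,1]$ define
\[\Phi^n_\varphi(\tau)=\mathbb E\;\varphi\circ H\Big(\sum_{k=1}^n\xi_kL^{-k},\,\tau\Big),\]
where the $\xi_k$ are independent and $\xi_k$ has law $p(6^{k-1}\tau)$. This is a continuous function of $\tau$, and its value is an average of $\varphi$ on the leaf $\tau$. By \eqref{eq:conj},
\begin{equation}\label{eq:rec}
\Phi^{n+1}_\varphi(\tau)=\sum_ip_i(\tau)\,\Phi^n_{\varphi\circ\psi_{ij}}(6\tau-j)\qquad\text{for }\tau\in[\tfrac j6,\tfrac{j+1}6].
\end{equation}
We claim that the total variation on $[0,1]$ satisfies, for all $\varphi$ and $n$,
\begin{equation}\label{eq:var}
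\Var\Phi^n_\varphi\le3C_0\,\mathcal E(\varphi)+(8\delta)^n\norm{\partial_y\varphi}_\infty.
\end{equation}

This holds for $n=0$, since $\Phi^0_\varphi(\tau)=\varphi(0,h(0,\tau))$. Assume it for $n$, and apply to \eqref{eq:rec} the product rule for continuous functions of bounded variation. The terms containing $\dd p_i$ add up to $\dd s$ times the difference of two averages of $\varphi$ on the leaf $\tau$. In the other terms, $p_i\le\frac1{64}$. Hence
\[\Var\Phi_\varphi^{n+1}\le\int O_\varphi\,|\dd s|+\frac1{64}\sum_{(i,j)\in\mathcal S}\Var\Phi^n_{\varphi\circ\psi_{ij}}.\]
By \eqref{eq:gibbs} and \eqref{eq:conj}, $(\psi_{ij})_\#\mu\le7L\,\mu|_{\psi_{ij}(Q)}$. Together with \eqref{eq:thin}, this gives
\[\frac1{64}\sum_{\mathcal S}\mathcal E(\varphi\circ\psi_{ij})\le\frac{42}{64}\,\mathcal E(\varphi)\le\frac23\,\mathcal E(\varphi),\qquad
\frac1{64}\sum_{\mathcal S}\norm{\partial_y(\varphi\circ\psi_{ij})}_\infty\le8\delta\norm{\partial_y\varphi}_\infty.\]
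With \eqref{eq:switch} we obtain \eqref{eq:var} for $n+1$.

Finally $|\varphi(z)-\Phi^n_\varphi(\tau)|\le O_\varphi(\tau)$, and likewise for $z'$. The lemma follows by letting $n\to\infty$ in \eqref{eq:var}.
\end{proof}

\subsection{A Poincar\'e inequality}

For a word $\omega$ of length $k$ in the pairs $(i,j)$, let $\psi_\omega$ be the corresponding inverse branch of $T^k$. Put $Q_\omega=\psi_\omega(Q)$, and let $\mu_\omega$ be the normalized restriction of $\mu$ to $Q_\omega$. By \eqref{eq:gibbs} and \eqref{eq:conj} there is $K\ge1$, independent of $\omega$, such that
\[K^{-1}(\psi_\omega)_\#\mu\le\mu_\omega\le K(\psi_\omega)_\#\mu.\]
Since $\norm{D\psi_\omega}\le(\frac34)^k$, it follows that
\begin{equation}\label{eq:scale}
\Osc_{\mu_\omega}(\varphi)\le K^2\Osc_\mu(\varphi\circ\psi_\omega),\qquad
\sum_{|\omega|=k}\mu(Q_\omega)\,\mathcal E(\varphi\circ\psi_\omega)\le K\big(\tfrac34\big)^k\mathcal E(\varphi).
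\end{equation}

\begin{lemm}\label{PI}
For all $\varphi\in C^1(Q)$ we have $\Osc_\mu(\varphi)\le C\,\mathcal E(\varphi)$.
\end{lemm}

\begin{proof}
The difficulty is that $\Lambda$ is unbounded, so \eqref{eq:leaf} only controls part of the leaves. Fix $k$ with $4K^4(\frac34)^k\le\frac12$, and let $Y$ be the union of the leaves with $\Lambda\le L^k(\Lambda_0+1)$. As $\Lambda(\tau)+1\le L(\Lambda(6\tau)+1)$, the set $Y$ contains $\psi_\omega(H([0,1]\times\Gamma))$ whenever $|\omega|=k$. Thus $\mu_\omega(Y)\ge1/(2K)$.

Draw $z$ with law $\mu$. If $z\in Q_\omega$, draw $\tilde z$ with law $\mu_\omega$ conditioned on $Y$. Then
\[\mathbb E|\varphi(z)-\varphi(\tilde z)|\le2K\sum_{|\omega|=k}\mu(Q_\omega)\Osc_{\mu_\omega}(\varphi),\]
and the law of $\tilde z$ is at most $2K\mu|_Y$. Let $(z',\tilde z')$ be an independent copy of $(z,\tilde z)$. Lemma \ref{cross} and \eqref{eq:leaf} give $\mathbb E|\varphi(\tilde z)-\varphi(\tilde z')|\le C_1\mathcal E(\varphi)$. By the triangle inequality and \eqref{eq:scale},
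\[\Osc_\mu(\varphi)\le C_1\mathcal E(\varphi)+4K^3\sum_{|\omega|=k}\mu(Q_\omega)\Osc_\mu(\varphi\circ\psi_\omega).\]
We start from the trivial bound $\Osc_\mu(\varphi)\le2\norm{\nabla\varphi}_\infty$. By \eqref{eq:scale} and the choice of $k$, an induction on $n$ gives
\[\Osc_\mu(\varphi)\le2C_1\mathcal E(\varphi)+2^{1-n}\norm{\nabla\varphi}_\infty\]
for all $\varphi$ and $n$. Let $n\to\infty$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $\varphi$ be smooth on $\Tor^2$. The function $f(\tau)=\int_0^1\varphi(H(x,\tau))\,\dd x$ is H\"older, and $\int\varphi\,\dd\mu_{B\circ\pi}=\int f\,\dd\nu_B$ for all $B$. Split the integral defining $f$ over the $L$-adic intervals of depth $n$. Using \eqref{eq:scale} and Lemma \ref{PI}, we get
\[\sum_{I\text{ of depth }n}\nu(I)\Osc_I(f)\le\sum_{|\omega|=n}\mu(Q_\omega)\Osc_{\mu_\omega}(\varphi)\le C\big(\tfrac34\big)^n\mathcal E(\varphi),\]
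where $I$ runs over the $6$-adic intervals. The proof of Lemma \ref{mart} applies to test functions of any H\"older exponent. It yields, for all $B\in U$ and all Lipschitz $\zeta$,
\[\bigg|\frac{\dd}{\dd t}\Big|_{t=0}\int\varphi\,\dd\mu_{(B+t\zeta)\circ\pi}\bigg|\le C\norm\zeta\int|\nabla\varphi|\,\dd\mu_{B\circ\pi}.\]
It remains to apply Lemma \ref{crit} along the segment from $B$ to $B'$.
\end{proof}

Our methods leave two points undecided. First, the potentials $B\circ\pi$ are only shown to be H\"older with a small exponent.

\begin{ques}
Can the phenomenon of Theorem \ref{E} occur with Lipschitz or smooth potentials?
\end{ques}

Second, our map is very far from being linear.

\begin{ques}
Does the conclusion of Theorem \ref{D} hold for the Gibbs measures of all smooth maps that are $C^1$-close to a linear expanding map?
\end{ques}

\end{document}
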